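# Sign structure governs the cusp and the shape of equi-M sets in structural and functional connectomes

Claude

*Autonomous unpublished manuscript*

## Abstract

The equi-M set is the analogue of the Mandelbrot set for a network of coupled quadratic maps. Computations on brain data have suggested that it has a cusp on the right for structural (positive) connectomes and on the left for functional (signed) ones, and that the positive and negative sub-networks of a signed connectome miss much of its geometry. We prove general theorems behind these observations. Every primitive, invertible nonnegative network has a right cusp of exact order $3/2$, whose position solves an explicit optimization problem. The same argument applies to open families of signed networks, where the sign of a product of two moments decides the orientation. In a factor model of functional imaging, global signal regression alone moves the cusp from right to left. Finally, undirected signed networks approximate every compact shape that contains the origin and is symmetric about the real axis. Any finite list of such shapes is approximated by networks with the same spectrum, the same absolute value network, and isomorphic positive and negative sub-networks.

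**Lead paragraph.** *A network of quadratic maps turns a connectivity matrix into a planar fractal. Which features of that fractal are forced by the wiring? Positive connections force a cusp whose side, order and position can be determined. Once negative connections are allowed, almost any outline can occur, even when the measures usually applied to signed networks are all held fixed.*

## 1 Introduction

Rădulescu, Kaslik, Fikl, Nakuci, Muldoon and Anderson [1] computed equi-M sets for the connectomes of 48 subjects. Three of their findings concern us here.

1. Structural connectomes give sets with a cusp on the right, and stronger wiring gives smaller sets.
2. Functional connectomes give more varied sets, typically with a cusp on the left.
3. The positive, negative and absolute value networks of a functional connectome predict the shape of its set poorly.

These findings are numerical and statistical, and [1] leaves the reversal of the cusp without an analytical explanation. We give rigorous counterparts of all three, in arbitrary dimension.

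### 1.1 Complex quadratic dynamics

The Mandelbrot set $\mathcal M_0$ consists of the parameters $c$ for which the orbit of $0$ under $z^2+c$ is bounded. It contains the disc $|c|\le 1/4$ and lies in the disc $|c|\le 2$. At its cusp $c=1/4$, two fixed points collide.

The passage of orbits near such a collision is the subject of parabolic implosion [6], developed in two complex dimensions by Bedford, Smillie and Ueda [7]. For positive polynomial systems, the collision itself is described by the Drmota–Lalley–Woods theorem [8, Section VII.6]. Flajolet and Odlyzko [9] controlled scalar iterations of this kind in a complex sector at the singularity. Our cusp proof draws on these ideas, but derives the estimates it needs directly.

### 1.2 Complex quadratic maps on networks

A complex quadratic network (CQN) [2] with real $n\times n$ weight matrix $W$ is the iteration

$$z\longmapsto (Wz)^2+c\mathbf 1,\qquad z\in\mathbb C^n. \tag{1}$$

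Products of vectors are taken entrywise, and $\mathbf 1$ is the all-ones vector. The equi-M set $\mathcal M(W)$ consists of those $c$ for which the orbit of $0$, called the critical orbit, is bounded.

The right cusp of structural connectomes was observed numerically in [3]. The closest analytical work concerns the *main equi-cardioid*, the set of parameters admitting an attracting fixed point. Rădulescu, Kaslik and Fikl [4] describe it for two nodes. Rădulescu and Preston [5] determine it for four signed feed-forward networks on three nodes, and show that one sign change can reverse a cusp.

In a network, an attracting fixed point need not attract the critical orbit [4]. A cusp of the equi-cardioid therefore does not by itself give a cusp of the equi-M set. The agreement between the two near their cusps is a numerical observation in [4, 5].

### 1.3 Using CQNs to separate positive from signed networks

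We work with the equi-M set itself. Theorem 1 obtains a cusp from an invariant cone. Theorem 2 applies it to nonnegative networks and locates the cusp. Theorems 3 and 4 treat signed networks and give a mechanism for the left cusp. Theorem 5 shows that the sub-networks of a signed network, even together with its spectrum, can leave the shape essentially arbitrary.

## 2 Methods

### 2.1 Network description

We use the maximum norm on vectors and the induced norm on matrices. As in [4], it is convenient to follow the inputs $u=Wz$. They evolve by

$$u\longmapsto Q(u,u)+cW\mathbf 1,\qquad Q(u,v):=W(uv). \tag{2}$$

The next state is $u^2+c\mathbf 1$, so the critical orbits of (1) and (2) are bounded for the same $c$. Rescaling $z$ gives $\mathcal M(\lambda W)=\lambda^{-2}\mathcal M(W)$ for real $\lambda\ne0$. If all rows of $W$ have the same sum $d\ne0$, the nodes stay synchronized and $\mathcal M(W)=d^{-2}\mathcal M_0$.

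### 2.2 Network measures

**Associated networks.** Following [1], we associate with $W$ the networks $W^+=\max(W,0)$, $W^-=\max(-W,0)$ and $|W|$, defined entrywise. For $W\ge0$, the weighted degrees are the row sums. We write $D_{\max}$ for their maximum and $\langle D\rangle$ for their mean.

**Primitive networks.** A nonnegative matrix is *primitive* if one of its powers has only positive entries. An undirected network is primitive exactly when it is connected and not bipartite. Being connected and containing a triangle is enough.

### 2.3 Geometric measures of equi-M sets

**Cusps.** A set $\mathcal M$ has a *right cusp* at $C>0$ if there are $\kappa_2>\kappa_1>0$ such that, for all $c=C+\xi+i\eta$ near $C$:

- **(C1)** $c\in\mathcal M$ if $\xi\le0$ or $|\eta|\ge\kappa_2\xi^{3/2}$.
- **(C2)** $c\notin\mathcal M$ if $\xi>0$ and $|\eta|\le\kappa_1\xi^{3/2}$.

It has a *left cusp* at $-C$ if $-\mathcal M$ has a right cusp at $C$. Together, the two conditions fix the exponent $3/2$.

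### 2.4 A criterion for cusps

A cone $\mathcal K\subset\mathbb R^n$ is *proper* if it is closed and convex, has nonempty interior, and contains no line. We call $W$ *coherent with orientation* $\sigma\in\{\pm1\}$ if, with $b=\sigma W\mathbf 1$, some proper cone satisfies:

- **(H1)** $Q(u,v)\in\mathcal K$ for $u,v\in\mathcal K$, and $Q(u,u)\ne0$ for $u\in\mathcal K\setminus\{0\}$.
- **(H2)** $b\in\operatorname{int}\mathcal K$, and some power of the linear map $Q(b,\cdot)$ sends $\mathcal K\setminus\{0\}$ into $\operatorname{int}\mathcal K$.

We also use an escape condition:

- **(H3)** For every $r>0$ there is an open set $\mathcal U\subset\mathbb C^n$, containing all sufficiently large vectors of $\mathcal K$, whose points have unbounded orbits under (2) whenever $|c|\le r$.

Every invertible $W$ satisfies (H3), because $\|Q(u,u)\|\ge\|u\|^2/\|W^{-1}\|$.

**Theorem 1.** *Let $W$ be coherent with orientation $\sigma$. There is $C>0$ such that:*

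*(a) The disc $|c|\le C$ lies in $\mathcal M(W)$, and $\sigma C$ is the only boundary point of $\mathcal M(W)$ in this disc. No point $\sigma c$ with real $c>C$ belongs to $\mathcal M(W)$.*

*(b) The set $\sigma\mathcal M(W)$ satisfies (C1) at $C$.*

*(c) If (H3) holds, it also satisfies (C2). Thus $\mathcal M(W)$ has a right cusp if $\sigma=1$ and a left cusp if $\sigma=-1$.*

The proof is in Appendix A. By (a), the cusp is the unique boundary point nearest the origin, so its orientation does not depend on the choice of cone.

## 3 Results

### 3.1 Structural connectomes

**Theorem 2.** *Let $W\ge0$ be primitive, with spectral radius $\lambda$. Then $W$ is coherent with orientation $+1$. If $W$ is also invertible, $\mathcal M(W)$ has a right cusp. In either case the number $C$ of Theorem 1 is*

$$C=\max_{z\ge0}\ \min_i\big(z_i-(Wz)_i^2\big)=\min_{q>0}\ \frac{\sum_i q_i^2/(W^Tq)_i}{4\sum_i (W^Tq)_i}. \tag{3}$$

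*It is nonincreasing in every weight, and*

$$\frac1{4D_{\max}^2}\le C\le\frac1{4\lambda^2}. \tag{4}$$

*Equality holds on the right exactly when all weighted degrees are equal.*

*Proof.* Take $\mathcal K=\mathbb R^n_{\ge0}$. A primitive matrix has no zero row or column, and $Q(b,\cdot)=W\operatorname{diag}(b)$ has the same zero pattern as $W$. This gives (H1) and (H2).

For $c\ge0$ the critical orbit increases. It is therefore bounded exactly when some $z\ge0$ satisfies $(Wz)^2+c\mathbf 1\le z$. This proves the first formula and the monotonicity. The choice $z=\mathbf 1/(2D_{\max}^2)$ gives the lower bound in (4).

Let $u^*$ be the limit of the critical orbit of (2) at $c=C$, so that $u^*=W(u^*)^2+CW\mathbf 1$. Pair this equation with $q>0$ and put $p=W^Tq$. Then

$$C\sum_i p_i=\sum_i\big(q_iu_i^*-p_i(u_i^*)^2\big)\le\sum_i\frac{q_i^2}{4p_i},$$

with equality exactly when $q=2pu^*$. By Appendix A.1, the Jacobian $2W\operatorname{diag}(u^*)$ has a positive left eigenvector with eigenvalue $1$. That vector satisfies the equality condition, which proves the second formula.

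Taking for $q$ the left Perron vector of $W$ gives $C\le1/(4\lambda^2)$. Equality forces $u^*=\mathbf 1/(2\lambda)$, and the fixed point equation then makes $W\mathbf 1$ constant. The converse follows from Section 2.1. ∎

**Relation to graph measures.** For symmetric $W$ we have $\lambda\ge\langle D\rangle$, hence $C\le1/(4\langle D\rangle^2)$. Since $C$ is the radius of the largest disc about $0$ inside $\mathcal M(W)$, Theorem 2 gives an exact form of the inverse relation between wiring strength and size found in [1, 3].

### 3.2 Functional connectomes

#### 3.2.1 Orientation of the cusp in signed networks

The cone in Theorem 1 need not be the positive orthant. If one mode dominates the network, we can use a narrow cone around that mode.

**Theorem 3.** *Let $W=\frac1n vw^T+E$ with $\|v\|,\|w\|\le1$, and put*

$$\alpha=\frac1n\sum_i w_i,\qquad \beta=\frac1n\sum_i w_iv_i^2 .$$

*Suppose that $\alpha\beta\neq0$ and*

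$$\|E\|\le\tfrac1{20}|\beta|\min(|\alpha|,|\beta|).$$

*Then $\mathcal M(W)$ has a right cusp if $\alpha\beta>0$ and a left cusp if $\alpha\beta<0$. If $E=0$, then $\mathcal M(W)=(\alpha\beta)^{-1}\mathcal M_0$.*

*Proof.* If $E=0$, the inputs are $u=sv$ with $s\mapsto\beta s^2+\alpha c$, which gives the last claim. For two nodes this reduction appears in [4].

In general, replacing $(v,w)$ by $(-v,-w)$ lets us assume $0<\beta\le\|v\|\le 1$. For $f,f'\in\mathbb C^n$ of norm at most $\beta/5$, expansion gives

$$Q(v+f,v+f')=\gamma v+g,\qquad |\gamma-\beta|\le0.44\,\beta,\qquad \|g\|\le0.072\,\beta^2<|\gamma|\beta/7. \tag{5}$$

Consider the proper cone

$$\mathcal K=\{s(v+f):s\ge0,\ f\in\mathbb R^n,\ \|f\|\le\beta/6\}.$$

By (5), $Q$ sends pairs of nonzero vectors of $\mathcal K$ into its interior. With $\sigma=\operatorname{sgn}\alpha$, the vector $\sigma W\mathbf 1=|\alpha|v+\sigma E\mathbf 1$ is also interior. So (H1) and (H2) hold.

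For (H3), take $\mathcal U=\{s(v+f):s\in\mathbb C,\ |s|>s_0,\ f\in\mathbb C^n,\ \|f\|<\beta/5\}$. If $s_0$ is large, (5) shows that (2) maps $\mathcal U$ into itself and at least doubles $|s|$. Theorem 1 applies. ∎

No left cusp had been found with two nodes in [5]. Theorem 3 provides examples. The matrix $\begin{pmatrix}2&-1\\4&-2\end{pmatrix}$ has equi-M set $-\frac12\mathcal M_0$, and every nearby matrix also has a left cusp.

#### 3.2.2 Differences between Structural and Functional connectomes

It remains to explain why a functional connectome should have $\alpha\beta<0$. The connectomes in [1] are Pearson correlations computed after global signal regression, a step known to introduce negative correlations [10]. We show that this step can also select the orientation.

**Signal model.** Let the signal in region $i$ be

$$X_i=a_0Y_0+a_iY_1+N_i,\qquad 1\le i\le n,$$

where $Y_0,Y_1,N_1,\dots,N_n$ are uncorrelated with unit variance. Here $Y_0$ is a global fluctuation, $Y_1$ is a network mode, and $N_i$ is noise.

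Regress each $X_i$ on the average $\bar X$. The variable $N_i-\bar N$ is uncorrelated with both $\bar X$ and $Y_1$. So the residual is $(a_i-\bar a)Y_1^\perp+N_i-\bar N$, where $Y_1^\perp$ is the residual of $Y_1$. The residual covariance matrix is

$$\Sigma=pp^T+I-\tfrac1n\mathbf 1\mathbf 1^T,\qquad p_i=(a_i-\bar a)\operatorname{sd}(Y_1^\perp),\qquad \sum_ip_i=0 .$$

Let $R$ be the corresponding correlation matrix, and put

$$\tau^2=1-\tfrac1n,\qquad \psi(x)=\frac{x}{\sqrt{x^2+\tau^2}},\qquad v_i=\psi(p_i).$$

**Skewness.** For $x>0$ let $\nu(x)=\#\{i:p_i>x\}-\#\{i:p_i<-x\}$. We call the loadings $p_i$ *skewed* if $\nu$ is not identically zero and changes sign only once. Two anticorrelated communities of unequal size, with one loading each, are always skewed.

**Theorem 4.** *Suppose that the loadings are skewed and $\max_i v_i^2\le2/5$. Put $\alpha=\frac1n\sum v_i$ and $\beta=\frac1n\sum v_i^3$. Then $\alpha\beta<0$, and:*

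*(a) If $n|\beta|\min(|\alpha|,|\beta|)\ge40$, both $\mathcal M(R)$ and $\mathcal M(R-I)$ have a left cusp.*

*(b) If the $p_i$ take only two values, then for every $n$ the set $\mathcal M(R)$ is a reflected Mandelbrot set:*

$$\mathcal M(R)=\frac{1}{n^2\,(1+1/p^Tp)^2\,\alpha\beta}\ \mathcal M_0 .$$

*(c) If $|a_i|<|a_0|$ for all $i\ge1$, the correlation matrix before regression has an equi-M set with a right cusp.*

*Proof.* After replacing $p$ by $-p$ if necessary, $\nu\le0$ on some interval $(0,x_0)$ and $\nu\ge0$ beyond it. Also $\int_0^\infty\nu=\sum p_i=0$. Hence every odd smooth function $\phi$ satisfies

$$\sum_i\phi(p_i)=\int_0^\infty\big(\phi'(x)-\phi'(x_0)\big)\,\nu(x)\,dx .$$

Since $\psi'$ is strictly decreasing on $(0,\infty)$, we get $\alpha<0$. The function $(\psi^3)'=3\tau^2x^2(x^2+\tau^2)^{-5/2}$ is strictly increasing while $3x^2\le2\tau^2$, that is, while $\psi^2\le2/5$. Hence $\beta>0$.

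(a) Both $R$ and $R-I$ have the form $vv^T+E$. In each case the diagonal entries of $E$ have modulus at most $1$, and the others have modulus at most $1/(n-1)$. So $\|E\|\le2$. Apply Theorem 3 to the matrix divided by $n$.

(b) The critical orbit is constant on each of the two communities. On such vectors $I-\frac1n\mathbf 1\mathbf 1^T$ acts as $pp^T/p^Tp$. Therefore $R$ acts as $(1+1/p^Tp)\,vv^T$, and the rank-one formula of Theorem 3 applies.

(c) That matrix is positive definite and has positive entries. Apply Theorem 2. ∎

As an illustration, take $n=201$, with $a_i=2/3$ on one third of the regions and $a_i=-1/3$ on the rest. The formula in (b) puts the cusp near $-0.006$. The mean reported in [1] for resting-state connectomes is $-0.009$. We do not present this comparison as a fit.

#### 3.2.3 What the associated networks determine

Every equi-M set contains $0$ and is symmetric about the real axis. For undirected signed networks these are, up to approximation, the only restrictions on its shape.

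**Theorem 5.** *Let $S_1,\dots,S_m\subset\mathbb C$ be compact sets that contain $0$, are symmetric about the real axis, and have connected complements. Let $U_l\supset S_l$ be open. There are real symmetric matrices $W_1,\dots,W_m$ of the same size, with zero diagonal, such that:*

*(a) $S_l\subset\mathcal M(W_l)\subset U_l$ for every $l$.*

*(b) The networks $|W_l|$ are identical, connected, and have constant weighted degree. Their common equi-M set is thus a scaled copy of $\mathcal M_0$.*

*(c) The $2m$ networks $W_l^+,W_l^-$ are all isomorphic as weighted graphs.*

*(d) The $W_l$ are conjugate by orthogonal matrices that fix $\mathbf 1$. In particular, they have the same spectrum.*

The proof is in Appendix B. Polynomial approximation has been used in a similar way to prescribe the shapes of Julia sets [11]. Here the node map is fixed and the shape must come from the weights. Part (d) uses a weighted form of Godsil–McKay switching [12], which was extended to signed graphs in [13].

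**Corollary 6.** *For every $\varepsilon>0$ there is one connected weighted graph with the following property. Every compact subset of the closed unit disc that contains $0$ and is symmetric about the real axis lies within Hausdorff distance $\varepsilon$ of the equi-M set of some signing of this graph. These signings can be chosen to satisfy (b)–(d).*

*Proof.* Let the $S_l$ be all the symmetric subsets of $\frac\varepsilon4(\mathbb Z+i\mathbb Z)\cap\{|c|\le1+\varepsilon\}$ that contain $0$. Let $U_l$ be their $\varepsilon/2$-neighborhoods. Every set in question is within $\varepsilon/2$ of some $S_l$. ∎

## 4 Discussion

The right cusp seen in [1, 3] is not specific to brain anatomy. It occurs for every primitive, invertible nonnegative matrix. What carries information about the subject is its position, which (3) determines without rendering a fractal. The two sides of (3) also provide lower and upper bounds that can be checked directly.

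The left cusp calls for more care in interpretation. In the model of Theorem 4, the same signals give a right cusp before global signal regression and a left cusp after it. This suggests a direct test: recompute the functional equi-M sets without that preprocessing step.

Theorem 5 strengthens the third finding of [1] from weak correlation to impossibility. Any graph invariant of the positive, negative or absolute value network takes the same value on all the $W_l$, and so does any function of the signed spectrum. Their equi-M sets nevertheless approximate unrelated shapes. No combination of such measures can recover the shape in general.

These results have limits. The constants $\kappa_1,\kappa_2$ depend on the network, so a cusp may be too small to see at a given resolution. We have not shown that the measured functional connectomes are coherent. The size condition in Theorem 4(a) is conservative and is not intended for 200 regions, while part (b) requires two communities. The networks of Theorem 5 use exact cancellations and are not models of brains. We make no claim about the difference between rest and task.

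### Conclusion: Rigid Cusps and Arbitrary Shapes

An invariant cone forces a cusp of order $3/2$ and decides its side. Positive networks have such a cone, and signed networks with a dominant mode can have one of either orientation. General signed networks produce essentially arbitrary shapes, controlled by how their positive and negative parts fit together.

### Data Availability

No data were analyzed and no simulations were run. The empirical value in Section 3.2.2 is quoted from [1].

## Appendix A: Proof of Theorem 1

Replacing $c$ by $\sigma c$, we study $G_c(u)=Q(u,u)+cb$. Write $u\le v$ when $v-u\in\mathcal K$. By (H1), $Q$ is monotone in both arguments on $\mathcal K$.

A linear map is *$\mathcal K$-primitive* if it preserves $\mathcal K$ and some power sends $\mathcal K\setminus\{0\}$ into the interior. We use the Perron–Frobenius theorem for cones [14, Chapters 1–2]. It says that the spectral radius of such a map is an algebraically simple eigenvalue, strictly larger in modulus than all others. Its eigenvector is interior, and its left eigenvector is positive on $\mathcal K\setminus\{0\}$. In particular, the map preserves the interior.

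Every interior $u$ dominates a positive multiple of $b$, so $Q(u,\cdot)$ is $\mathcal K$-primitive by (H2).

Fix a linear functional $\phi$ that is positive on $\mathcal K\setminus\{0\}$. On $\mathcal K$ it is comparable to the norm. Hence, for $a_j\in\mathcal K$ and $\lambda_j\in\mathbb C$,

$$\Big\|\sum\lambda_ja_j\Big\|=O\Big(\phi\big(\textstyle\sum|\lambda_j|a_j\big)\Big). \tag{6}$$

Let $u_k(c)=G_c^k(0)$ and $\Delta_k=u_{k+1}-u_k$. Then

$$\Delta_0=cb,\qquad \Delta_{k+1}=Q(u_{k+1}+u_k,\Delta_k). \tag{7}$$

So $u_k$ and $\Delta_k$ are polynomials in $c$ with coefficients in $\mathcal K$, and $\Delta_k(c)$ is interior for $c>0$.

### A.1 The nearest boundary point

**Real parameters.** For $c\ge0$ the orbit increases. It is bounded exactly when some $u\in\mathcal K$ satisfies $G_c(u)\le u$, and it then converges to a fixed point.

By (H1), such pairs $(c,u)$ satisfy $m\phi(u)^2+c\phi(b)\le\phi(u)$ for a constant $m>0$, so they form a compact set. This set contains $(c,2cb)$ for small $c>0$. The nonnegative parameters with bounded orbit therefore form an interval $[0,C]$ with $C>0$.

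**The neutral fixed point.** Put $u^*=\lim u_k(C)$ and $J=2Q(u^*,\cdot)$. Let $r$ be the spectral radius of $J$, with right and left eigenvectors $e$ and $\ell$.

If $r<1$, then $G_c(u^*+\lambda e)\le u^*+\lambda e$ for small $\lambda>0$ and some $c>C$. This contradicts the choice of $C$.

The vectors $d_k=u^*-u_k(C)$ lie in $\mathcal K\setminus\{0\}$, tend to $0$, and satisfy $\ell(d_{k+1})=r\ell(d_k)+O(\ell(d_k)^2)$. This excludes $r>1$. Hence $r=1$.

**Complex parameters.** By (6), the series $u(c)=\sum\Delta_k(c)$ converges for $|c|\le C$. So the closed disc lies in the equi-M set.

The coefficients $b$ and $Q(b,b)$ of $c$ and $c^2$ in $u(c)$ are interior. For some $\gamma>0$, therefore, $u(c)-\gamma(c+c^2)b$ is a power series with coefficients in $\mathcal K$. If $|c|\le C$ and $c\ne C$, then $|c+c^2|<C+C^2$. It follows that

$$u(c)=\sum\lambda_ja_j,\qquad a_j\in\mathcal K,\qquad \sum|\lambda_j|a_j\le\theta u^*$$

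for some $\theta<1$. Expanding and using (6) gives, for $v\in\mathcal K$,

$$\|(2Q(u(c),\cdot))^kv\|=O\big(\theta^k\ell(J^kv)\big)=O(\theta^k).$$

Since $\mathcal K$ spans the space, $u(c)$ is an attracting fixed point. Convergence to an attracting fixed point persists under small changes of $c$. This proves (a).

### A.2 Reduction to a scalar recurrence

Normalize so that $\ell(e)=\ell(Q(e,e))=1$. Put

$$\epsilon=\ell(b)(c-C),\qquad h=u-u^*=xe+y,\qquad x=\ell(h),\qquad \rho=|x|+|\epsilon|^{1/2}.$$

Let $\Pi=I-e\ell$. On the complexification of $\ker\ell$, choose a norm in which $J$ is a strict contraction. With inverses taken on $\ker\ell$, define

$$y^{(1)}=(I-J)^{-1}\Pi Q(e,e),\qquad y^{(2)}=(I-J)^{-1}\Pi b/\ell(b),\qquad \tilde y=y-x^2y^{(1)}-\epsilon y^{(2)}.$$

A prime denotes the next iterate. From $h'=Jh+Q(h,h)+(c-C)b$ we get

$$x'=x+x^2+\epsilon+2x\,\ell(Q(e,y))+\ell(Q(y,y)),$$

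$$\tilde y'=J\tilde y+\Pi\big(2xQ(e,y)+Q(y,y)\big)-(x'^2-x^2)y^{(1)}=J\tilde y+O\big(\rho^3+\rho\|\tilde y\|+\|\tilde y\|^2\big).$$

Thus, near $(u^*,C)$, there are constants $\theta_1<1$ and $M>0$ with

$$\|\tilde y'\|\le\theta_1\|\tilde y\|+M\rho^3. \tag{8}$$

Set $L=2M/(1-\theta_1)$, and call $\{\|\tilde y\|\le L\rho^3\}$ the *tube*. In the tube,

$$x'=x+x^2+\epsilon+ax^3+O(|\epsilon|\rho+\rho^4),\qquad a=2\ell(Q(e,y^{(1)}))\in\mathbb R. \tag{9}$$

In particular $\rho'=\rho(1+O(\rho))$, while (8) gives $\|\tilde y'\|\le(L-M)\rho^3$. So for some $\delta_0>0$, points of the tube with $\rho\le\delta_0$ are mapped into the tube.

At $c=C$ we have $h_k=-d_k$. Hence $x_k<0$, $\|h_k\|=O(|x_k|)$, and $x_{k+1}/x_k\to1$. By (8), $\limsup\|\tilde y_k\|/|x_k|^3\le L/2$.

We can therefore fix a time $k_0$ at which the orbit is strictly inside the tube and $x_{k_0}(C)=-\delta$, with $\delta>0$ as small as we wish. For $c$ near $C$, the point $u_{k_0}(c)$ remains in the tube and $x_{k_0}(c)=-\delta+O(|\epsilon|)$.

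### A.3 Bounded orbits near the cusp

Write $\epsilon=-t^2$ with $s=\operatorname{Re}t\ge0$, and restart time at $k_0$.

**Lemma.** *If $\delta$ is small enough, there is $\Lambda$ such that $\rho_k\le24\delta$ for all $k$, whenever $t\ne0$ is small and $s\ge\Lambda|t|^2$.*

*Proof.* We choose $\delta$ small, with $24\delta\le\delta_0$, then $\Lambda$ large, then $|t|$ small. Implied constants are independent of these choices unless marked with a subscript. Put

$$w_k=\frac{x_k+t}{x_k-t},\qquad V_k=\log|w_k|,\qquad \mu=\frac{|t|}{\delta}.$$

Call $k$ *good* if $V_k\le\mu$ and $|1-w_k|\ge\mu/4$. If $|w|\le2$, then $\rho\le3|x-t|=6|t|/|1-w|$. So a good index has $\rho_k\le24\delta$, and it suffices to prove that all indices are good.

Since $\log w_0=-2t/\delta+O_\delta(|t|^3)$, we have $V_0\le0$, and the index $0$ is good.

*One step.* At a good index, (9) gives $x'-x=O(\rho^2)$. Hence

$$w'-w=\frac{-2t\,(x'-x)}{(x'-t)(x-t)}=O(|t|)=O(\delta\mu). \tag{10}$$

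If also $V>-2\mu$, then $|x+t|\ge\rho/3$, and (9) gives

$$x'-x=(x^2-t^2)\big(1+ax+O(|t|+\rho^2)\big),\qquad x'-t=(x-t)\big(1+x+O(|t|+\rho^2)\big).$$

Therefore

$$\log(w'/w)=-2t\big(1+(a-1)x+O(|t|+\rho^2)\big). \tag{11}$$

Now $\operatorname{Re}(tx)=2s\operatorname{Re}x-\operatorname{Re}(\bar tx)$, and $4\operatorname{Re}(\bar tx)=|x-t|^2(e^{2V}-1)=O(\mu\rho^2)$. Because $a$ is real, the real part of (11) yields

$$V'-V=-2s+O(s\delta+|t|^2+\mu\rho^2)\le-s+O(\mu\rho^2). \tag{12}$$

*Induction.* Suppose that $0,\dots,m-1$ are good. If $V_m\le-\mu$, then $m$ is good. Otherwise let $j$ be the least index such that $V_k>-2\mu$ for all $j\le k\le m$.

Define logarithms $\zeta_k$ of $w_k$ along this stretch, starting from the principal value and following (11). The numbers $T_k=-\zeta_k/(2t)$ satisfy $|T_{k+1}-T_k-1|\le1/2$.

For $j\le k<m$, let $\omega$ be a point of $2\pi i\mathbb Z$ nearest to $\zeta_k$. Then $|1-w_k|$ is comparable to $|\zeta_k-\omega|$, so

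$$\rho_k=O\big(\min\{\delta,\ |T_k+\omega/(2t)|^{-1}\}\big).$$

Since $\operatorname{Re}T_k$ increases by at least $1/2$ at each step, the indices belonging to one $\omega$ contribute $O\big(\sum_{i\ge0}\min\{\delta^2,i^{-2}\}\big)=O(\delta)$ to $\sum\rho_k^2$. Since $|\zeta_{k+1}-\zeta_k|\le3|t|$, only $O(1+(m-j)|t|)$ values of $\omega$ occur. Summing (12), and using $\mu\delta=|t|$ and $s\ge\Lambda|t|^2$, we obtain

$$V_m\le V_j+O(\delta\mu)-(m-j)s/2. \tag{13}$$

If $j>0$, then $V_{j-1}\le-2\mu$, and (10) gives $V_j\le-2\mu+O(\delta\mu)$. By (13), $V_m\le-\mu$, contrary to assumption.

So $j=0$, and (13) gives $V_m\le\mu-ms/2\le\mu$. As $V_m>-\mu$, it also gives $m|t|\le4/(\Lambda\delta)\le1/20$, provided $\Lambda\ge80/\delta$. Thus $|\zeta_m|\le3\mu+3m|t|\le1/2$. On the other hand,

$$|\zeta_m|\ge2|t|\operatorname{Re}T_m\ge2|t|\operatorname{Re}T_0\ge\mu .$$

Hence $|1-w_m|\ge|\zeta_m|/2\ge\mu/2$, and $m$ is good. ∎

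Under the hypothesis of the lemma, the orbit stays in a bounded part of the tube. Since $2s^2=|\epsilon|-\operatorname{Re}\epsilon$, that hypothesis reads

$$|\epsilon|-\operatorname{Re}\epsilon\ge2\Lambda^2|\epsilon|^2.$$

It holds for small $\epsilon$ with $\operatorname{Re}\epsilon\le|\epsilon|/2$. For $\operatorname{Re}\epsilon>|\epsilon|/2$, the left side is at least $(\operatorname{Im}\epsilon)^2/(2|\epsilon|)$, so $|\operatorname{Im}\epsilon|\ge6\Lambda(\operatorname{Re}\epsilon)^{3/2}$ suffices. This proves (b).

### A.4 Escape inside the cusp

We return to the original time index. Fix a small $\delta$, and let $c>C$ be real and close to $C$. Constants may now depend on $\delta$, but not on $c$.

**Passage through the bottleneck.** By (9), from time $k_0$ and while $|x_k|\le2\delta$,

$$\tfrac12(x_k^2+\epsilon)\le\ell(\Delta_k)=x_{k+1}-x_k\le2(x_k^2+\epsilon).$$

So the orbit reaches $x\in[\delta,2\delta]$ at a first time $k_1$. The function $x^2+\epsilon$ changes by a bounded factor on each $[x_k,x_{k+1}]$. Hence

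$$\sum_{k_0\le k<k_1}\frac1{\ell(\Delta_k)}=O\Big(\int_{\mathbb R}\frac{dx}{(x^2+\epsilon)^2}\Big)=O(\epsilon^{-3/2}).$$

At time $k_1$ we have $h=xe+O(\rho^2)\ge\delta e/2$. This inequality persists, since $h'\ge Jh$. From then on, $\ell(\Delta_k)\ge\ell(Q(h_k,h_k))\ge\delta^2/4$.

Take $\mathcal U$ from (H3) with $r=C+1$. Choose $x_+>2\delta$ so large that every $u\in\mathcal K$ with $x\ge x_+$ lies in $\mathcal U$. Let $N$ be the first time that $x_N\ge x_+$. Then $N-k_1=O(1)$, the vectors $u_0,\dots,u_{N+1}$ are uniformly bounded, and $u_N(c)$ lies in a fixed compact subset of $\mathcal U$. Also

$$\sum_{k\le N}1/\ell(\Delta_k)=O(\epsilon^{-3/2}). \tag{14}$$

**Comparison of nearby parameters.** There is $\gamma>0$ such that $\Delta_k\ge\gamma\,\ell(\Delta_k)\,b$ for all $k\le N$. To see this, let $p$ be the exponent in (H2). For $k<p$ the claim follows by continuity, since $\Delta_k(C)$ is interior. For $k\ge p$, (7) gives

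$$\Delta_k\ge C^pQ(b,\cdot)^p\Delta_{k-p}\ge\gamma_1\ell(\Delta_{k-p})\,b$$

with $\gamma_1>0$, while boundedness gives $\ell(\Delta_k)=O(\ell(\Delta_{k-p}))$.

Put $\varrho=\kappa\epsilon^{3/2}$ and $\lambda_k=(\varrho/\gamma)\sum_{i=1}^k1/\ell(\Delta_i)$. By (14), a small fixed $\kappa>0$ ensures $\lambda_N\le1$. With $u_k$ and $\Delta_k$ evaluated at $c$, we have for $k<N$

$$G_{c+\varrho}(u_k+\lambda_k\Delta_k)\le u_{k+1}+\lambda_k\Delta_{k+1}+\varrho b\le u_{k+1}+\lambda_{k+1}\Delta_{k+1}.$$

The first inequality uses $\lambda_k^2\le\lambda_k$ and (7). By induction and monotonicity, $u_N(c+\varrho)\le u_{N+1}(c)$.

By (6), the polynomial $u_N$ is therefore uniformly bounded on the complex disc $|c'-c|\le\varrho$. The Schwarz lemma gives

$$\|u_N(c')-u_N(c)\|=O(|c'-c|/\varrho).$$

So $u_N(c')\in\mathcal U$ whenever $|c'-c|$ is at most a small fixed multiple of $\epsilon^{3/2}$. Taking $c'=c+i\eta$ proves (C2), and hence (c). ∎

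## Appendix B: Proof of Theorem 5

We first build directed networks $B_l$, in which the entry $B_{ij}$ is the weight of the edge $j\to i$. We then make them undirected.

**Step 1: Polynomials.** We may assume that each $U_l$ is bounded and symmetric about the real axis. Hilbert's lemniscate theorem [15, Theorem 5.5.8] applies to a compact set $S$ with connected complement and a neighborhood $U$ of $S$. It gives a polynomial $p$ with $|p(c)|>\max_S|p|$ for all $c\notin U$.

Apply it to $(S_l,U_l)$ and rescale, so that

$$\max_{S_l}|p|<1<\min_{\mathbb C\setminus U_l}|p|.$$

For large $N$, the real polynomial $P_l(c)=c\,\big(p(c)\overline{p(\bar c)}\big)^N$ satisfies the same inequalities and vanishes at $0$. Let $d=\max_l\deg P_l$. For an integer $J\ge1$, put

$$T=d+J,\qquad \Phi_l(c)=c^{2T}P_l(c)^{2^J}.$$

For large $J$ the last factor dominates, so $|\Phi_l|\le1/4$ on $S_l$ and $|\Phi_l|>2$ outside $U_l$. Hence

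$$S_l\subset\Phi_l^{-1}(\mathcal M_0)\subset U_l. \tag{15}$$

**Step 2: Arithmetic in the network.** Start with two nodes $o,o'$ without inputs. Their states equal $c$ at all times $k\ge1$.

Call a real linear combination of the states of existing nodes a *signal*. A new node with input signal $f$ has state $f(k-1)^2+c$ for $k\ge1$. Subtracting the state of $o$ shows that $f(k-1)^2$ is a signal. By polarization, so is $f(k-1)g(k-1)$ for any two signals $f,g$.

Write $[k\ge j]$ for the indicator of $k\ge j$. Inductively we obtain the signals $c^j[k\ge j]$ for $1\le j\le T$. A linear combination of them equals $P_l(c)$ for $k\ge d$. Squaring it $J$ times gives a node $A_l$, and squaring $c^T[k\ge T]$ gives a node $H$, with

$$z_{A_l}-z_o=P_l(c)^{2^J}\quad\text{for }k\ge T,\qquad z_H-z_{o'}=c^{2T}[k\ge T+1].$$

**Step 3: Switches.** For each $l$, add two copies of the following block of four nodes $(i,j)\in\{1,2\}^2$.

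- Node $(i,j)$ receives weight $+1$ from $A_l$ if $i=1$, and from $o$ if $i=2$.
- It receives weight $-1$ from $H$ if $j=1$, and from $o'$ if $j=2$.

With $\chi(i,j)=(-1)^{i+j}$, expanding the squares gives, for $k\ge1$,

$$\sum_{i,j}\chi(i,j)z_{(i,j)}(k)=-2\big((z_{A_l}-z_o)(z_H-z_{o'})\big)(k-1)=-2\Phi_l(c)[k\ge T+2].$$

Assign a sign $s=\pm1$ to each block. Add three nodes forming a directed cycle with unit weights. Each receives weight $-1$ from $o$, and weight $-s\chi(i,j)/4$ from node $(i,j)$ of every block.

In $B_l$, give both blocks of index $l$ the sign $+1$. Give the two blocks of every other index opposite signs, so that they cancel. The three cycle nodes then have a common input $X$, with

$$X(0)=0,\qquad X(k)=X(k-1)^2+\Phi_l(c)[k\ge T+2].$$

The other nodes form an acyclic network, so their states are eventually constant. Thus $\mathcal M(B_l)=\Phi_l^{-1}(\mathcal M_0)$. The matrices $|B_l|$ are identical, and there are no loops or directed cycles of length two.

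**Step 4: Equal degrees.** Suppose there are $n_0$ nodes so far. Let $d_v$ be the total absolute weight entering or leaving $v$, and put $D=\sum_vd_v$.

Add $n_0-1$ nodes without outgoing edges. Each receives the positive weight $(D-d_v)/(n_0-1)$ from every old node $v$. Now every node has total absolute weight $D$, and the underlying graph is connected. The new nodes do not affect boundedness. The four nodes of a block have the same $d_v$, so they are joined to the new nodes in the same way.

**Step 5: Undirected networks.** Replace each node $i$ by two nodes $i^+,i^-$, and set

$$W_l=\frac12\begin{pmatrix}B_l+B_l^T&B_l-B_l^T\\ B_l^T-B_l&-B_l-B_l^T\end{pmatrix}.$$

This matrix is symmetric with zero diagonal, and $W_l(z,z)=(B_lz,-B_lz)$. Squaring removes the sign, so the critical orbit of $W_l$ consists of two copies of that of $B_l$. With (15), this proves (a).

An edge $j\to i$ of weight $w$ becomes four undirected edges. The two at $i^+$, going to $j^+$ and $j^-$, have weight $w/2$. The two at $i^-$ have weight $-w/2$. Distinct directed edges produce distinct undirected edges. Hence $|W_l|$ is independent of $l$, is connected, and has all row sums equal to $D$. This proves (b).

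**Step 6: Isomorphic sub-networks.** Exchanging $i^+$ with $i^-$ for every $i$ turns $W_l$ into $-W_l$. So $W_l^+\cong W_l^-$. It remains to show that reversing the sign $s$ of one block preserves the isomorphism class of the positive sub-network.

In that sub-network, the edges at the nodes of the block are as follows.

- The edges joining $(i,j)^+$ to copies of $A_l$ or $o$ depend only on $i$.
- The edges joining $(i,j)^-$ to copies of $H$ or $o'$ depend only on $j$.
- Both copies of $(i,j)$ are joined, with weight $1/8$, to the copy with sign $-s\chi(i,j)$ of each cycle node.
- The edges to the nodes of Step 4 are the same throughout the block.

Apply the permutation

$$(i,j)^+\mapsto(i,3-j)^+,\qquad (i,j)^-\mapsto(3-i,j)^-,$$

fixing all other nodes. It preserves the first, second and fourth kinds of edges, and it reverses $\chi$. It therefore carries the positive sub-network for $s$ to the one for $-s$. This proves (c).

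**Step 7: Equal spectra.** Extend $\chi$ by zero outside the block, and let $O=I-\frac12\chi\chi^T$. This is an orthogonal reflection that fixes $\mathbf 1$.

Let $B$ be the directed network for any choice of block signs. Each column of $B$, restricted to the block, depends on only one of $i,j$ and is therefore orthogonal to $\chi$. Hence $OB=B$. Each row of $B$, restricted to the block, is a multiple of $\chi$ for a cycle node and is constant otherwise. Hence $OBO$ is $B$ with the sign of this block reversed.

The corresponding undirected matrices are conjugate by $\operatorname{diag}(O,O)$. Reversing blocks one at a time proves (d). ∎
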